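\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\title{Quiver symmetry and local center manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nijholt, Rink and Schwenker proved that global center manifolds respect quiver symmetry, and left open whether local center manifolds can be chosen to do so. We show that in general they cannot. There is a quadratic vector field, equivariant under a quiver without oriented cycles, for which no choice of $C^1$ local center manifolds yields an equivariant reduced system. On the other hand, we prove that equivariant local center manifolds exist for all quivers induced by graph fibrations of networks, including the quiver of quotient networks. We also prove a local theorem for arbitrary finite quivers: each symmetry survives the reduction as a nonlinear map, which agrees with the linear one on all small bounded solutions.
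\end{abstract}

\section{Introduction}\label{sec1}
In this paper we decide whether quiver symmetry can be preserved under local center manifold reduction. A dynamical system with quiver symmetry is a finite collection of vector fields, connected by linear maps that carry solutions to solutions. These maps need not be invertible. The question is whether one can select a local center manifold for each vector field in such a way that the linear maps carry these manifolds into each other.

Quiver symmetry was introduced into dynamics by Nijholt, Rink and Schwenker \cite{NRS}. It covers the quotient relations between networks studied by Golubitsky, Stewart and T\"or\"ok \cite{GST}, and the graph fibrations of DeVille and Lerman \cite{DL}. The center manifold theorem of \cite{NRS} is global: it requires the nonlinearities to be small on the entire phase space. For applications to bifurcations one needs a local theorem. Such a theorem is classical for compact groups \cite{vdb}, and Nijholt, Rink and Sanders \cite{CMR} proved one for the monoid symmetry of fundamental networks. Section 8 of \cite{NRS} explains how to treat the admissible vector fields of other networks. It also suggests that a local theorem should hold for all quivers, and leaves this open, even for the quiver of quotient networks.

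We will show that the general statement is false. A smooth counterexample exists in $\R^3$, with a single linear symmetry. More surprisingly, there is a quadratic counterexample whose symmetries generate a finite monoid (Theorem \ref{counter} and Corollary \ref{monoid}). The reason is that the Cauchy--Riemann equations can be imposed by a quiver symmetry. An equivariant $C^1$ center manifold is then holomorphic, and this is impossible when its Taylor series diverges. In this example the symmetry of the reduced vector field is lost as well, and the failure is typical among equivariant vector fields with the same linear part.

In the positive direction, we prove the local theorem whenever the center subspaces admit a bounded equivariant map that is the identity near the origin (Theorem \ref{localthm}). Composing with such a map, in place of multiplying by a bump function, is a device of Belitskii and Rayskin \cite{BR}, who use it in Banach spaces without smooth bump functions. We show that it can be made equivariant for every quiver induced by graph fibrations. This settles the problem for the quiver of quotient networks (Corollary \ref{networks}). We also find that a graph can be oriented so that the local theorem holds for all its representations if and only if it is a forest (Theorem \ref{shapes}). We do not classify all oriented trees with this property.

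Finally, we prove a local theorem that needs no hypothesis on the quiver or the representation (Theorem \ref{general}). Each linear symmetry induces a nonlinear symmetry of the reduced system. The two agree to high order at the origin, and exactly on all small bounded solutions. Our quadratic example shows that the nonlinear correction cannot be avoided. That a symmetry may move one center manifold to another was discussed by Cicogna and Gaeta \cite{CG} for Lie point symmetries. Burchard, Deng and Lu \cite{BDL} proved that the flows on different center manifolds are smoothly conjugate, see also \cite{Chen}. These results concern invertible transformations. To handle noninvertible ones, we combine a version of the conjugacy theorem with Theorem \ref{localthm}.

Section \ref{sec2} contains the three-dimensional example, and Section \ref{sec3} the definitions and the classical results that we use. We construct equivariant cut-off maps in Section \ref{sec4}, and apply them in Section \ref{sec5}. Section \ref{sec6} deals with arbitrary quivers. In Section \ref{sec7} we encode holomorphic maps by a quiver, which leads to the quadratic example of Section \ref{sec8}.

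\section{A simple system with a shear symmetry}\label{sec2}
One obstruction can be seen without any general theory. Consider the vector field $F$ on $\R^3$ given by
\begin{equation}\label{shear}
\dot x_1 = x_2\, , \qquad \dot x_2 = 0\, , \qquad \dot y = y + g(x_1,x_2)\, ,
\end{equation}
where
$$g(x_1,x_2) := \exp\left(\frac{x_1}{x_2}-\frac{1}{x_2^2}\right) \ \mbox{for}\ x_2\neq 0\, , \qquad g(x_1,0):=0\, .$$
Each derivative of $g$ is the product of $g$ and a polynomial in $x_1$ and $1/x_2$. It therefore tends to zero faster than any power of $x_2$, locally uniformly in $x_1$. So $g$ is $C^\infty$, and the center subspace of $DF(0)$ is the plane $y=0$. As $g(x_1+x_2,x_2)=e\, g(x_1,x_2)$, the vector field $F$ commutes with the linear map
$$R(x_1,x_2,y):=(x_1+x_2,\, x_2,\, e y)\, .$$

\begin{lem}\label{shearlemma}
There is no function $\phi$, defined near $0\in\R^2$, whose graph is locally invariant under the flow of (\ref{shear}) and which satisfies $\phi(x_1+x_2,x_2)=e\,\phi(x_1,x_2)$ near $0$. In particular, no local center manifold of $F$ is locally invariant under $R$.
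\end{lem}
\begin{proof}
Suppose that $\phi$ exists, and fix a small $r\neq 0$. The solution with initial value $(0,r,y_0)$ is
$$t\mapsto \left(tr,\ r,\ e^t(y_0+te^{-1/r^2})\right) .$$
For $y_0=\phi(0,r)$ it stays on the graph for $0\leq t\leq 1$. Hence
$$\phi(r,r)=e\,(\phi(0,r)+e^{-1/r^2})\, .$$
But the symmetry requires that $\phi(r,r)=e\,\phi(0,r)$.
\end{proof}
\noindent This example uses a flat function and a symmetry with unbounded powers. We will see in Section \ref{sec8} that neither is needed for a counterexample.

\section{Equivariant center manifolds}\label{sec3}
We use the terminology of \cite{NRS}. All vector spaces are real and finite dimensional, unless stated otherwise, and each carries a Euclidean norm.

\begin{defi}\mbox{}
\begin{itemize}
\item[{\it i)}] A {\it quiver} ${\bf Q}=\{A\rightrightarrows^s_t V\}$ has a finite set $V$ of vertices and a finite set $A$ of arrows, where $a\in A$ points from $s(a)$ to $t(a)$. A {\it representation} $({\bf E},{\bf R})$, or just ${\bf E}$, assigns a vector space $E_v$ to each vertex and a linear map $R_a:E_{s(a)}\to E_{t(a)}$ to each arrow.
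\item[{\it ii)}] An {\it equivariant map} from $({\bf E},{\bf R})$ to $({\bf E}',{\bf R}')$ is a family of maps $\psi_v:E_v\to E_v'$ with
$$R_a'\circ \psi_{s(a)}=\psi_{t(a)}\circ R_a \ \mbox{for all}\ a\in A\, .$$
We call the family {\it locally equivariant} if the $\psi_v$ are defined near $0$, vanish at $0$, and satisfy these identities near $0$.
\item[{\it iii)}] A {\it local equivariant vector field} ${\bf F}$ on ${\bf E}$ is a locally equivariant map from ${\bf E}$ to itself.
\end{itemize}
\end{defi}

\noindent Let $F$ be a $C^k$ vector field near $0\in E$ with $F(0)=0$ and $1\leq k<\infty$. We write $F=L+N$ with $L=DF(0)$. The space $E=E^c\oplus E^h$ splits into the center and hyperbolic subspaces of $L$. We denote the projections by $\pi^c,\pi^h$ and the restrictions of $L$ by $L^c,L^h$. A $C^k$ {\it local center manifold} is the graph of a $C^k$ map $\phi:E^c\to E^h$, defined near $0$, with $\phi(0)=0$, $D\phi(0)=0$ and
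\begin{equation}\label{invariance}
D\phi(x)\cdot F^c(x)=\pi^hF(x+\phi(x))\, , \ \mbox{where}\ F^c(x):=\pi^cF(x+\phi(x))\, .
\end{equation}
We call $F^c$ the {\it reduced vector field}. It is standard that (\ref{invariance}) determines the Taylor polynomial of $\phi$ of degree $k$, see \cite{Sij, vdb}.

For a local equivariant vector field we have $R_aL_{s(a)}=L_{t(a)}R_a$. So $R_a$ respects generalised eigenspaces, and ${\bf E}={\bf E}^c\oplus{\bf E}^h$ is a direct sum of representations.

\begin{defi}
An {\it equivariant local center manifold} of ${\bf F}$ consists of local center manifolds $M_v$ of the $F_v$, such that each $R_a$ maps a neighbourhood of $0$ in $M_{s(a)}$ into $M_{t(a)}$. Equivalently, the maps $\phi_v$ form a locally equivariant map from ${\bf E}^c$ to ${\bf E}^h$.
\end{defi}
\noindent In that case the reduced vector fields $F^c_v$ are compositions of locally equivariant maps, so they form a local equivariant vector field on ${\bf E}^c$.

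We rely on the following classical theorem, for which we refer to \cite{vdb}.

\begin{thr}[Global center manifold theorem]\label{global}
For every linear map $L:E\to E$ and $1\leq k<\infty$ there is a $\delta>0$ with the following property. Let $N:E\to E$ be a $C^k$ map with bounded derivatives of orders $0,\ldots,k$, such that $N(0)=0$, $DN(0)=0$ and $\sup\|DN\|<\delta$. Then the solutions of $\dot x=Lx+N(x)$ for which $\pi^hx(t)$ is bounded on $\R$ fill out the graph of a $C^k$ map $\phi:E^c\to E^h$ with $\phi(0)=0$ and $D\phi(0)=0$.
\end{thr}
\noindent This graph is the {\it global center manifold}. For a solution on it, $y=\pi^hx$ is the unique bounded solution of $\dot y=L^hy+\pi^hN(x(t))$. It is thus the convolution of $\pi^hN(x(t))$ with an exponentially decaying Green's function. This gives
\begin{equation}\label{supbound}
\sup\|\phi\|\leq C\sup\|N\|\, ,
\end{equation}
with a constant $C$ that depends only on $L$.

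\begin{defi}
An {\it $\eta$-modification} of a local $C^k$ vector field $F=L+N$ is a $C^k$ vector field $L+\widetilde N$ on all of $E$ that equals $F$ near $0$, where $\widetilde N$ has bounded derivatives of orders $0,\ldots,k$, and $\sup\|\widetilde N\|+\sup\|D\widetilde N\|<\eta$.
\end{defi}
\noindent Multiplying $N$ by a rescaled bump function produces $\eta$-modifications for every $\eta>0$. For $\eta\leq\delta$, the global center manifold of a modification is a local center manifold of $F$ near $0$, and it contains all small bounded solutions of $F$. Here and below, a statement holds for {\it all small bounded solutions} if there is a ball around $0$ such that it holds for every solution that stays in this ball for all $t\in\R$.

\section{Cut-off maps of quiver representations}\label{sec4}
Bump functions are poorly suited to quivers. For instance, a function that factors through $(x,y)\mapsto x$ cannot have nonempty compact support. We use an equivariant version of the ``blid maps'' of \cite{BR} instead.

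\begin{defi}
A {\it cut-off map} of a representation ${\bf E}$ is an equivariant map $\chi$ from ${\bf E}$ to itself, such that each $\chi_v$ is smooth, is bounded together with each of its derivatives, and equals the identity near $0$.
\end{defi}

\begin{lem}\label{summand}
A direct sum ${\bf E}'\oplus{\bf E}''$ admits a cut-off map if and only if both summands do.
\end{lem}
\begin{proof}
The product of cut-off maps of the summands is a cut-off map of the sum. Conversely, restrict a cut-off map of the sum to one summand, and compose it with the projection onto that summand.
\end{proof}

\noindent In the rest of this section $\beta:\R\to[0,1]$ is a smooth function that equals $1$ on $[-1,1]$ and vanishes outside $(-4,4)$.

\begin{defi}
A representation is {\it monomial} if each $E_v=\bigoplus_{n\in I_v}E_{v,n}$ is a direct sum of Euclidean spaces, in such a way that each component of each $R_a$ has the form
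$$(R_ax)_m=0\quad\mbox{or}\quad (R_ax)_m=Jx_n\, .$$
Here $n\in I_{s(a)}$ and the linear isometric embedding $J:E_{s(a),n}\to E_{t(a),m}$ may depend on $a$ and $m$.
\end{defi}

\begin{prop}\label{monomial}
Every monomial representation admits a cut-off map.
\end{prop}
\begin{proof}
Put $\chi_v(x)_n:=\beta(\|x_n\|^2)\,x_n$. The map $x\mapsto\beta(\|x\|^2)x$ fixes $0$ and commutes with linear isometric embeddings, so $\chi$ is equivariant. The other requirements are clear.
\end{proof}

\begin{ex}\label{networkex}
The phase space of a network is the direct sum of the internal phase spaces of its nodes. A graph fibration $\varphi$ induces the linear map $(R_\varphi x)_m=x_{\varphi(m)}$ between phase spaces \cite{DL}. Give nodes of equal colour the same inner product. Then every representation built from such maps is monomial. This includes the quiver of subnetworks ${\bf SubQ}({\bf N})$ and the quiver of quotient networks ${\bf QuoQ}({\bf N})$ of \cite{NRS}, and the monoid representations of \cite{CMR}. An orthogonal group action is monomial too, with a single summand.
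\end{ex}

\begin{ex}\label{pathex}
If ${\bf Q}$ is a single arrow between two different vertices, then in suitable bases $R_a$ is a block matrix with one identity block and zeros elsewhere. So each representation is monomial. More generally, let ${\bf Q}$ be a path with any orientation. By Gabriel's theorem \cite{Gab}, each representation is a direct sum of representations in which all spaces are $\R$ or $0$ and all maps are the identity or zero. It is therefore monomial.
\end{ex}

\noindent The next result allows arbitrary configurations of subspaces, and needs a different construction.

\begin{prop}\label{forest}
Assume that the underlying graph of ${\bf Q}$ is a forest, and that no vertex is the source of more than one arrow. Then every representation of ${\bf Q}$ admits a cut-off map.
\end{prop}
\begin{proof}
Following the arrows, choose for each $v$ a finite set $\mathcal U_v$ of subspaces of $E_v$ that contains $0$ and $E_v$ and is closed under intersections, such that $R_aU\in\mathcal U_{t(a)}$ for all $U\in\mathcal U_{s(a)}$. Call a smooth map $\sigma:E_v\to E_v$ {\it adapted} if $\Id-\sigma$ is bounded together with each of its derivatives, and if there is a $\delta>0$ such that
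$$\sigma(x)\in U\quad\mbox{whenever}\quad U\in\mathcal U_v\ \mbox{and}\ \dist(x,U)<\delta\, .$$
Taking $U=0$ shows that an adapted map vanishes near $0$. So it suffices to find an equivariant family of adapted maps $\sigma_v$, and to put $\chi_v:=\Id-\sigma_v$.

We construct the $\sigma_v$ starting from the sinks, where we regard a sink as having an arrow to the zero space. Let $R:E_v\to E'$ be the only arrow leaving $v$, and let $\sigma'$ be the adapted map already constructed on $E'$. We need an adapted $\sigma$ with $R\circ\sigma=\sigma'\circ R$.

List $\mathcal U_v=\{U_1,\ldots,U_m\}$ in order of nondecreasing dimension, so that $U_m=E_v$. Choose $r>0$ such that $\dist(x,U_i)\leq r$ implies $\sigma'(Rx)\in RU_i$ for each $i$. Choose $K\geq1$ such that
$$\dist(x,U_i\cap U_j)\leq K\max\{\dist(x,U_i),\dist(x,U_j)\}\ \mbox{for all}\ x,i,j\, .$$
Now put
$$r_i:=\frac{r}{(2K)^{i}}\, ,\qquad \beta_i(x):=\beta\left(\frac{\dist(x,U_i)^2}{r_i^2}\right) ,\qquad \rho_i:=\beta_i\prod_{j<i}(1-\beta_j)\, .$$
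The $\rho_i$ are smooth with bounded derivatives. They sum to $1$ because $\beta_m=1$. On the support of $\rho_i$ we have $\dist(x,U_i)\leq 2r_i\leq r$.

Let $P_i$ be the orthogonal projection onto $U_i$, and let $T_i:E'\to U_i$ be a linear map with $RT_i=\Id$ on $RU_i$. Define
$$\sigma_i(x):=P_ix+T_i(\sigma'(Rx)-RP_ix)\in U_i\, ,\qquad \sigma:=\sum_{i=1}^m\rho_i\sigma_i\, .$$
On the support of $\rho_i$ we have $R\sigma_i(x)=\sigma'(Rx)$. Hence $R\circ\sigma=\sigma'\circ R$. Moreover,
$$x-\sigma_i(x)=(\Id-T_iR)(x-P_ix)+T_i(Rx-\sigma'(Rx))$$
is bounded on this support, as is each of its derivatives. So the same holds for $\Id-\sigma$ on $E_v$.

Finally, let $U\in\mathcal U_v$ and $\dist(x,U)<r_m$. We claim that $U_i\subset U$ whenever $\rho_i(x)\neq0$. If not, then $U_i\cap U=U_j$ for some $j<i$, and
$$\dist(x,U_j)\leq 2Kr_i=r_{i-1}\leq r_j\, .$$
This gives $\beta_j(x)=1$ and $\rho_i(x)=0$, a contradiction. Thus $\sigma(x)\in U$, and $\sigma$ is adapted.
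\end{proof}

\section{Local center manifolds and quivers}\label{sec5}
We now show that a cut-off map on the center subspaces alone is enough for a local theorem. In the hyperbolic directions we may cut off without regard to the symmetry, because the center manifold never reaches the region where the symmetry is broken.

\begin{thr}[Equivariant local center manifold theorem]\label{localthm}
Let ${\bf F}$ be a local equivariant $C^k$ vector field on $({\bf E},{\bf R})$, with $1\leq k<\infty$. Assume that ${\bf E}^c$ admits a cut-off map. Then for every $\eta>0$ there are $\eta$-modifications of the $F_v$ with global center manifolds $M_v$ that satisfy
$$R_a(M_{s(a)})\subset M_{t(a)}\ \mbox{for all}\ a\in A\, .$$
In particular, ${\bf F}$ has an equivariant $C^k$ local center manifold that contains all small bounded solutions, and the reduced vector fields are locally equivariant.
\end{thr}
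\begin{proof}
Let $\chi$ be a cut-off map of ${\bf E}^c$. For each $v$, choose a smooth compactly supported map $\kappa_v:E_v^h\to E_v^h$ that is the identity on the closed unit ball. For small $\varepsilon>0$ define
$$\theta_v(x):=\varepsilon\chi_v(\pi_v^cx/\varepsilon)+\varepsilon\kappa_v(\pi_v^hx/\varepsilon)\, ,\qquad \widetilde F_v:=L_v+N_v\circ\theta_v\, .$$
The map $\theta_v$ is the identity near $0$. Its values are $O(\varepsilon)$, and its first derivative is bounded independently of $\varepsilon$. As $N_v(0)=0$ and $DN_v(0)=0$, it follows that
$$\sup\|N_v\circ\theta_v\|=o(\varepsilon)\quad\mbox{and}\quad\sup\|D(N_v\circ\theta_v)\|=o(1)\quad\mbox{as}\ \varepsilon\to0\, .$$
For fixed $\varepsilon$, the derivatives of $N_v\circ\theta_v$ up to order $k$ are bounded. So for small $\varepsilon$, each $\widetilde F_v$ is an $\eta$-modification to which Theorem \ref{global} applies. By (\ref{supbound}), its global center manifold $M_v$ is the graph of a map $\phi_v$ with $\sup\|\phi_v\|=o(\varepsilon)$.

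There are finitely many arrows. Hence for small $\varepsilon$ we have
$$\|\pi^h_{s(a)}x\|\leq\varepsilon\ \mbox{and}\ \|\pi^h_{t(a)}R_ax\|\leq\varepsilon\quad\mbox{for all}\ a\in A\ \mbox{and}\ x\in M_{s(a)}\, .$$
At these points $\kappa_{s(a)}$ and $\kappa_{t(a)}$ act as the identity, so $R_a\theta_{s(a)}(x)=\theta_{t(a)}(R_ax)$. We may also assume that $\theta_{s(a)}$ takes its values in the neighbourhood where $R_a\circ N_{s(a)}=N_{t(a)}\circ R_a$. Therefore
$$R_a\widetilde F_{s(a)}(x)=\widetilde F_{t(a)}(R_ax)\ \mbox{for all}\ x\in M_{s(a)}\, .$$
We can now conclude as in the global theorem of \cite{NRS}. The map $R_a$ sends each solution in $M_{s(a)}$ to a solution of $\widetilde F_{t(a)}$ with bounded hyperbolic part, and such a solution lies in $M_{t(a)}$.
\end{proof}

\begin{cor}\label{networks}
Let ${\bf E}$ be a monomial representation, for example that of ${\bf QuoQ}({\bf N})$ for any network ${\bf N}$. Then every local equivariant $C^k$ vector field on ${\bf E}$, admissible or not, has an equivariant $C^k$ local center manifold.
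\end{cor}
\begin{proof}
As ${\bf E}^c$ is a direct summand of ${\bf E}$, it admits a cut-off map by Proposition \ref{monomial} and Lemma \ref{summand}.
\end{proof}

\begin{remk}
Parameters $\lambda\in\R^p$ can be included by appending $\dot\lambda=0$, with all arrows acting as the identity on $\lambda$. This adds to ${\bf E}^c$ a direct summand consisting of the vectors $(-(L_v^h)^{-1}\pi_v^hD_\lambda F_v(0;0)\lambda,\lambda)$. That summand is monomial, so the results above still apply.

Cut-off maps are also unavoidable if one wants to modify all parameter families equivariantly. Suppose that the family $\dot x=\lambda x$ on ${\bf E}$ agrees near $(0;0)$ with a smooth equivariant family $\dot x=\widetilde N(x;\lambda)$ that is bounded together with each of its derivatives. Then $\widetilde N(\,\cdot\,;\lambda)/\lambda$ is a cut-off map of ${\bf E}$ for small $\lambda\neq0$.
\end{remk}

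\noindent Let us say that a quiver has the {\it center manifold property} if, for all its representations and all $1\leq k<\infty$, every local equivariant $C^k$ vector field has an equivariant $C^k$ local center manifold.

\begin{thr}\label{shapes}
A finite graph has an orientation with the center manifold property if and only if it is a forest. More precisely:
\begin{itemize}
\item[{\it i)}] The property fails if the underlying graph contains a cycle. Loops and double edges count as cycles.
\item[{\it ii)}] It holds for a forest in which each tree is oriented towards a root, and for a path with any orientation.
\item[{\it iii)}] It fails for the star with two incoming and two outgoing arrows.
\end{itemize}
\end{thr}
\begin{proof}
Let $F$ and $R$ be as in Section \ref{sec2}. For {\it i)}, place $\R^3$ with the vector field $F$ at the vertices of a cycle, and the zero space at all other vertices. Assign $R$ to one arrow of the cycle, the identity to its other arrows, and zero to all remaining arrows. An equivariant local center manifold has the same germ at all vertices of the cycle. This germ is invariant under $R$, which contradicts Lemma \ref{shearlemma}.

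Part {\it ii)} follows from Theorem \ref{localthm}, together with Proposition \ref{forest}, Example \ref{pathex} and Proposition \ref{monomial}.

For {\it iii)}, place $F\times F$ at the central vertex and $F$ at the other four. Assign the maps $p\mapsto(p,p)$ and $p\mapsto(p,Rp)$ to the incoming arrows, and the two projections to the outgoing arrows. Three of the four paths of length two act as the identity, and the fourth acts as $R$. So an equivariant local center manifold has the same $R$-invariant germ at all four outer vertices, which is again impossible.
\end{proof}

\section{Center manifolds for arbitrary quivers}\label{sec6}
By Example \ref{pathex} and Theorem \ref{localthm}, any single arrow is respected by some pair of center manifolds. The difficulty is that different arrows may require different manifolds. The goal of this section is Theorem \ref{general}, in which we overcome this by moving from one center manifold to another.

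Smooth conjugacy of center manifolds is due to Burchard, Deng and Lu \cite{BDL}. We need properties {\it ii)} and {\it iii)} below in addition, so we give a proof. It uses the path method of Moser \cite{Moser}.

\begin{lem}\label{conjugacy}
Let $F$ be a $C^{k+1}$ vector field near $0\in E$ with $F(0)=0$ and $k\geq1$. There is an $\eta>0$ with the following property. Let $F_0,F_1$ be $\eta$-modifications of $F$ of class $C^{k+1}$, with reduced vector fields $F_0^c,F_1^c$. Then there is a local $C^k$ diffeomorphism $h$ of $E^c$ at $0$ such that
\begin{itemize}
\item[{\it i)}] $Dh\cdot F_0^c=F_1^c\circ h$ near $0$;
\item[{\it ii)}] $h(x)=x+o(\|x\|^k)$;
\item[{\it iii)}] $h(\pi^cp)=\pi^cp$ for all points $p$ of all small bounded solutions of $F$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a smooth compactly supported function $b:\R\to[0,1]$ with $b(0)=0$ and $b(1)=1$. Put $F_\mu:=F_0+b(\mu)(F_1-F_0)$. Each $F_\mu$ is an $\eta$-modification, and all of them equal $F$ on a common ball $\mathcal B$ around $0$. For small $\eta$, Theorem \ref{global} applies to each $F_\mu$, and also to the system $\dot p=F_\mu(p)$, $\dot\mu=0$. So the global center manifold of $F_\mu$ is the graph of a map $\phi_\mu$, and $\phi_\mu(x)$ is of class $C^{k+1}$ in $(x,\mu)$. From now on $x\in E^c$ is so small that $x+\phi_\mu(x)\in\mathcal B$ for all $\mu$, and $D$ denotes differentiation at fixed $\mu$.

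Consider the following functions of $(x,\mu)$, which are all at least $C^k$:
\begin{align*}
f&:=\pi^cF(x+\phi_\mu(x))\, , & G&:=\pi^cDF(x+\phi_\mu(x))|_{E^h}\, ,\\
w&:=\partial_\mu\phi_\mu(x)\, , & H&:=\pi^hDF(x+\phi_\mu(x))|_{E^h}-D\phi_\mu(x)\,G\, .
\end{align*}
Differentiating (\ref{invariance}) with respect to $\mu$ gives
\begin{equation}\label{variation}
\partial_\mu f=Gw\quad\mbox{and}\quad Dw\cdot f=Hw\, .
\end{equation}
At $x=0$ we have $f=0$, $Df=L^c$, $G=0$ and $H=L^h$ for every $\mu$.

Fix $\mu_0\in[0,1]$. For linear maps $P:E^h\to E^c$, consider the $C^k$ system
$$\dot x=f\, ,\qquad\dot\mu=0\, ,\qquad\dot P=(Df)P-PH+G\, .$$
It has an equilibrium at $(0,\mu_0,0)$, where its linearisation is block triangular. The block for $(x,\mu)$ is $L^c\oplus0$. The block for $P$ is $P\mapsto L^cP-PL^h$, which has no eigenvalues on the imaginary axis. So a $C^k$ local center manifold of this system is a graph $P=P(x,\mu)$ over a neighbourhood of $(0,\mu_0)$. Its invariance means that
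$$DP\cdot f=(Df)P-PH+G\, .$$
Together with (\ref{variation}), this shows that the $C^k$ map $Z:=Pw$ satisfies
\begin{equation}\label{homological}
DZ\cdot f=Df\cdot Z+\partial_\mu f\, .
\end{equation}

Note that $w$, and hence $Z$, vanishes at $x=0$. So for $\mu$ near $\mu_0$, the equation $\partial_\mu h_\mu(x)=Z(h_\mu(x),\mu)$ with $h_{\mu_0}=\Id$ defines local $C^k$ diffeomorphisms $h_\mu$ that fix $0$. By (\ref{homological}), the vector
$$\xi(\mu):=Dh_\mu(x)f(x,\mu_0)-f(h_\mu(x),\mu)$$
solves the linear equation $\xi'=DZ(h_\mu(x),\mu)\,\xi$. As $\xi(\mu_0)=0$, it vanishes identically. Thus $h_\mu$ conjugates $F^c_{\mu_0}$ to $F^c_\mu$.

The Taylor polynomial of $\phi_\mu$ of degree $k$ does not depend on $\mu$. So all derivatives of $w$ with respect to $x$ up to order $k$ vanish at $x=0$. Hence $Z=o(\|x\|^k)$ locally uniformly in $\mu$, and $h_\mu(x)=x+o(\|x\|^k)$.

A solution of $F$ that stays in $\mathcal B$ is a bounded solution of every $F_\mu$, so it lies on the graph of every $\phi_\mu$. For its points $p$ we thus have $w(\pi^cp,\mu)=0$ for all $\mu$. Hence $h_\mu(\pi^cp)=\pi^cp$ if $p$ is small enough.

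Finally, call $\mu,\mu'\in[0,1]$ equivalent if $F^c_\mu$ and $F^c_{\mu'}$ are conjugate by a local $C^k$ diffeomorphism with properties {\it ii)} and {\it iii)}. This is an equivalence relation, and we have shown that its classes are open. So $0$ and $1$ are equivalent.
\end{proof}

\begin{thr}[Local center manifold theorem for arbitrary quivers]\label{general}
Let $({\bf E},{\bf R})$ be any representation of any quiver, and let ${\bf F}$ be a local equivariant $C^{k+1}$ vector field on it, with $1\leq k<\infty$. Then the $F_v$ have $C^{k+1}$ local center manifolds containing all small bounded solutions, and there are $C^k$ maps $S_a:E^c_{s(a)}\to E^c_{t(a)}$, defined near $0$, such that for all $a\in A$:
\begin{itemize}
\item[{\it i)}] $S_a$ sends solutions of the reduced vector field $F^c_{s(a)}$ to solutions of $F^c_{t(a)}$, that is, $DS_a\cdot F^c_{s(a)}=F^c_{t(a)}\circ S_a$;
\item[{\it ii)}] $S_a(x)=R_ax+o(\|x\|^k)$;
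\item[{\it iii)}] $S_a(\pi^c_{s(a)}p)=R_a\pi^c_{s(a)}p$ for all points $p$ of all small bounded solutions of $F_{s(a)}$;
\item[{\it iv)}] $S_a=h_a'\circ R_a\circ h_a$ for certain local $C^k$ diffeomorphisms $h_a$ and $h_a'$. In particular, $S_a$ has the same constant rank as $R_a|_{E^c_{s(a)}}$.
\end{itemize}
\end{thr}
\begin{proof}
Choose $\eta$ so small that Lemma \ref{conjugacy} applies at every vertex. For each $v$, fix any $\eta$-modification of $F_v$. Its global center manifold provides our local center manifold, and we call its reduced vector field $F_v^c$.

Now let $a\in A$. View $R_a:E_{s(a)}\to E_{t(a)}$ as a representation of the quiver with two vertices and one arrow between them. If $a$ is a loop, this means that we use two copies of $E_{s(a)}$. By Example \ref{pathex} and Theorem \ref{localthm}, there are $\eta$-modifications of $F_{s(a)}$ and $F_{t(a)}$ whose reduced vector fields $f_a$ and $f_a'$ satisfy $R_a\circ f_a=f_a'\circ R_a$ near $0$. Lemma \ref{conjugacy} gives a conjugacy $h_a$ from $F^c_{s(a)}$ to $f_a$, and a conjugacy $h_a'$ from $f_a'$ to $F^c_{t(a)}$.

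The map $S_a:=h_a'\circ R_a\circ h_a$ then satisfies {\it i)}, {\it ii)} and {\it iv)}. It satisfies {\it iii)} because $R_a$ intertwines the projections $\pi_v^c$, and sends small bounded solutions of $F_{s(a)}$ to small bounded solutions of $F_{t(a)}$.
\end{proof}

\begin{remk}
The manifolds in Theorem \ref{general} can be obtained from ordinary bump functions, chosen independently at each vertex. If two paths in the quiver have the same composite linear map, then the corresponding composites of the $S_a$ agree up to $o(\|x\|^k)$, and they agree exactly on small bounded solutions. We do not claim that they agree on a full neighbourhood of $0$.
\end{remk}

\section{The quiver of holomorphic maps}\label{sec7}
It remains to show that the maps $S_a$ of Theorem \ref{general} cannot in general be taken linear. To prepare for this, we express complex differentiability as a quiver symmetry.

\begin{defi}
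The quiver $\Hol$ has vertices $1,2,3$, two arrows $a_1,a_2$ from $2$ to $1$, and three arrows $a_3,a_4,a_5$ from $2$ to $3$. For a complex vector space $W$ of finite dimension, the real representation $\Hol(W)$ consists of the spaces $E_1=W$, $E_2=W^2$, $E_3=W^3$ and the maps
\begin{gather*}
R_{a_1}(w,d)=w\, ,\qquad R_{a_2}(w,d)=w+d\, ,\\
R_{a_3}(w,d)=(w,d,0)\, ,\qquad R_{a_4}(w,d)=(w,0,d)\, ,\qquad R_{a_5}(w,d)=(w,d,id)\, .
\end{gather*}
\end{defi}
\noindent The first two arrows make $E_2$ carry the differences of a map on $E_1$. The other three compare these differences in the directions $d$ and $id$.

\begin{lem}\label{hollemma}
Let $W,W'$ be complex vector spaces, and let $\psi:W\to W'$ be defined near $0$ with $\psi(0)=0$. There is a locally equivariant $C^1$ map $(\psi_1,\psi_2,\psi_3)$ from $\Hol(W)$ to $\Hol(W')$ with $\psi_1=\psi$ if and only if $\psi$ is holomorphic near $0$.
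\end{lem}
\begin{proof}
Write $\Delta(w,d):=\psi(w+d)-\psi(w)$. Equivariance under $a_1$ and $a_2$ is equivalent to
\begin{equation}\label{psi2}
\psi_2(w,d)=(\psi(w),\Delta(w,d))\, .
\end{equation}
Assume that $\psi_3$ exists, and let $\theta(w,d,d')$ be its third component. Equivariance under $a_3,a_4,a_5$ gives
\begin{equation}\label{theta}
\theta(w,d,0)=0\, ,\qquad\theta(w,0,d)=\Delta(w,d)\, ,\qquad\theta(w,d,id)=i\Delta(w,d)\, .
\end{equation}
Differentiate these identities with respect to $d$ at $d=0$. The first two show that the derivative of $\theta(w,\cdot,\cdot)$ at $(0,0)$ is $(d,d')\mapsto D\psi(w)d'$. The third then reads
$$D\psi(w)(id)=iD\psi(w)d\, .$$
This holds for all small $w$, so $\psi$ is holomorphic.

Conversely, let $\psi$ be holomorphic. By Taylor's formula,
$$\Delta(w,d)=D\psi(w)d+B(w,d)[d,d]\, ,\quad B(w,d):=\int_0^1(1-r)D^2\psi(w+rd)\,dr\, ,$$
where $B(w,d)$ is complex bilinear. Define $\psi_2$ by (\ref{psi2}), and put
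\begin{equation}\label{psi3}
\begin{aligned}
\psi_3(w,d,d')&:=(\psi(w),\Delta(w,d),\theta(w,d,d'))\, ,\\
\theta(w,d,d')&:=\Delta(w,d')+\big(B(w,d)-iB(w,d')\big)[d,d']\, .
\end{aligned}
\end{equation}
The first two components of $\psi_3$ are as required, and the first two identities in (\ref{theta}) are immediate. For the third, we compute
\begin{align*}
\theta(w,d,id)&=iD\psi(w)d-B(w,id)[d,d]+iB(w,d)[d,d]+B(w,id)[d,d]\\
&=i\Delta(w,d)\, . \qedhere
\end{align*}
\end{proof}
\noindent If $\psi$ is a complex polynomial of degree two, then $B$ is constant. In that case (\ref{psi2}) and (\ref{psi3}) are globally equivariant polynomial maps of degree two.

\section{An example}\label{sec8}
We now apply Lemma \ref{hollemma} to the system
\begin{equation}\label{quadratic}
\dot z=-zy\, ,\qquad\dot y=-y+z^2\, ,\qquad(z,y)\in W=\C^2\, .
\end{equation}
Its right hand side is $F_1(w)=L_1w+B[w,w]$, where
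$$L_1(z,y)=(0,-y)\, ,\qquad B[(z,y),(z',y')]=\left(-\tfrac12(zy'+z'y),\,zz'\right) .$$
With $\Delta(w,d)=L_1d+2B[w,d]+B[d,d]$, formulas (\ref{psi2}) and (\ref{psi3}) become
\begin{align*}
F_2(w,d)&=(F_1(w),\,\Delta(w,d))\, ,\\
F_3(w,d,d')&=(F_1(w),\,\Delta(w,d),\,\Delta(w,d')+(1-i)B[d,d'])\, .
\end{align*}
Together these form a quadratic equivariant vector field ${\bf F}$ on $\Hol(\C^2)$. Its linear part acts as $L_1$ on each copy of $W$. Therefore
$${\bf E}^c=\Hol(\C\times\{0\})\quad\mbox{and}\quad{\bf E}^h=\Hol(\{0\}\times\C)\, .$$

Divergence of the Taylor series of a center manifold is a classical phenomenon, see \cite{Sij}. Ordinarily it rules out only analytic center manifolds. In the presence of the quiver it rules out all $C^1$ ones. The proof of part {\it iii)} below follows an idea of Ilyashenko \cite{Il} and P\'erez-Marco \cite{PM}.

\begin{thr}\label{counter}
The quadratic equivariant vector field ${\bf F}$ has no equivariant $C^1$ local center manifold. Moreover:
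\begin{itemize}
\item[{\it i)}] No choice of $C^1$ local center manifolds of $F_1,F_2,F_3$ makes the reduced vector fields locally equivariant.
\item[{\it ii)}] There is no locally equivariant $C^1$ map ${\bf E}^c\to{\bf E}^h$ whose graph, invariant or not, contains all small bounded solutions.
\item[{\it iii)}] Let ${\bf G}$ be any local equivariant $C^1$ vector field with the same linear part as ${\bf F}$. Then for Lebesgue almost every $\tau\in\R$, the vector field $(1-\tau){\bf G}+\tau{\bf F}$ has no equivariant $C^1$ local center manifold.
\end{itemize}
\end{thr}
\begin{proof}
For a holomorphic graph $y=\phi(z)$, invariance under (\ref{quadratic}) reads
\begin{equation}\label{euler}
\phi=z^2+z\phi\phi'\, .
\end{equation}
Substituting $\phi=\sum c_nz^n$ gives $c_0=c_1=0$, $c_2=1$ and
$$c_n=\frac n2\sum_{j=2}^{n-2}c_jc_{n-j}\quad\mbox{for}\ n\geq3\, .$$
All $c_n$ are nonnegative, so $c_{2m}\geq m\,c_{2m-2}$ for $m\geq2$. Hence
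\begin{equation}\label{factorial}
c_{2m}\geq m!\quad\mbox{for all}\ m\geq1\, .
\end{equation}
Thus (\ref{euler}) has no holomorphic solution near $0$.

To prove {\it i)}, let $y=\phi(z)$ be the chosen center manifold of $F_1$. Then $F_1^c(z)=-z\phi(z)$. If the reduced vector fields are locally equivariant, then $F_1^c$ is holomorphic by Lemma \ref{hollemma}. So the continuous function $\phi$ is holomorphic for $z\neq0$, and hence also at $0$. It solves (\ref{euler}), which is impossible. This proves {\it i)}, and with it the first assertion of the theorem.

For {\it ii)}, we first show that (\ref{quadratic}) has arbitrarily small nonconstant bounded solutions. Take a $C^2$ local center manifold $y=\phi_0(z)$ of (\ref{quadratic}), viewed as a real system. Equation (\ref{invariance}) gives
$$\phi_0(z)=z^2+D\phi_0(z)(z\phi_0(z))=z^2+O(|z|^4)\, .$$
Along solutions on this manifold, $u:=1/(2z^2)$ satisfies $\dot u=\phi_0(z)/z^2$. So there is an $r>0$ such that $|\dot u-1|\leq\frac12$ for $0<|z|\leq r$. Consider a solution with $u(0)=iT$, where $T>1/r^2$. As long as $|z|\leq r$, we have
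$$|u(t)|\geq|t+iT|-\tfrac12|t|\geq\tfrac12T\, ,\quad\mbox{and hence}\quad|z(t)|^2\leq1/T<r^2\, .$$
So this solution exists for all $t\in\R$. It is nonconstant, and it is as small as we like if $T$ is large. Now suppose that a map as in {\it ii)} exists. By Lemma \ref{hollemma}, its component $\phi$ at vertex $1$ is holomorphic on a disc. Its graph contains one of these solutions, so (\ref{euler}) holds along the nonconstant curve $z(t)$. By the identity theorem it holds on the whole disc, a contradiction.

For {\it iii)}, note that $G_1$ is holomorphic by Lemma \ref{hollemma}. We can therefore write
$$(1-\tau)G_1+\tau F_1=(p_\tau(z,y),\,-y+q_\tau(z,y))\, ,$$
where $p_\tau$ and $q_\tau$ are holomorphic, contain only terms of degree at least two, and are affine in $\tau$. An equivariant $C^1$ local center manifold gives a convergent solution $\phi=\sum_{n\geq2}c_n(\tau)z^n$ of
$$\phi=q_\tau(z,\phi)-\phi'\,p_\tau(z,\phi)\, .$$
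Comparing coefficients expresses $c_n(\tau)$ as a finite sum of terms, each of which is an affine function of $\tau$ times a product $c_{n_1}(\tau)\cdots c_{n_l}(\tau)$ with $\sum_j(n_j-1)\leq n-2$. By induction, the formal solution is unique and $c_n(\tau)$ is a polynomial in $\tau$ of degree at most $n-1$.

Suppose that this series has a positive radius of convergence for a set of $\tau$ of positive measure. Then there is an integer $m\geq1$ for which the closed set
$$X:=\{\tau\in[-m,m]\ :\ |c_n(\tau)|\leq m^n\ \mbox{for all}\ n\geq 2\}$$
has positive measure $|X|$. The Remez inequality \cite[Section 5.1]{BE} implies that a real polynomial $P$ of degree at most $n$ satisfies
$$\sup_{I}|P|\leq\left(4|I|/|X|\right)^n\sup_X|P|$$
for every bounded interval $I\supset X$. Applied to the real and imaginary parts of $c_n$, this gives $|c_n(1)|\leq2\,(8m^2/|X|)^n$. This contradicts (\ref{factorial}).
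\end{proof}

\noindent Because $\Hol$ has no paths of length two, the example also shows that the theorem of \cite{CMR} does not extend from the regular representation of a finite monoid to its other representations.

\begin{cor}\label{monoid}
There are a monoid $\Sigma$ of ten integer $24\times24$ matrices and a $\Sigma$-equivariant quadratic vector field on $\R^{24}$, with an equilibrium at $0$, that has no $\Sigma$-invariant $C^1$ local center manifold.
\end{cor}
\begin{proof}
Take the vector field $F_1\times F_2\times F_3$ on $E_1\oplus E_2\oplus E_3\cong\R^{4}\oplus\R^{8}\oplus\R^{12}$. Let $\Sigma$ consist of the identity, the zero map, the three projections onto the $E_v$, and the five maps $R_{a_j}$ extended by zero. This set is closed under composition, and its elements commute with the vector field. A $\Sigma$-invariant local center manifold is the graph of a map $\phi$ that commutes with $\Sigma$ near $0$. The projections force $\phi=\phi_1\times\phi_2\times\phi_3$, where $\phi_v$ defines a local center manifold of $F_v$. The maps $R_{a_j}$ force this family to be locally equivariant, contrary to Theorem \ref{counter}.
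\end{proof}

\end{document}
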